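\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate,hyperref}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\al}{\textup{al}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\defi}[1]{\emph{\textsf{#1}}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
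\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\spin}{spin}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Paramodularity in higher dimension]{On the paramodularity of typical abelian varieties with real multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that infinitely many typical abelian varieties over $\Q$ of dimensions $4$ and $6$ are paramodular. The corresponding newforms of weight $2$ have eigenvalue fields $\Q(\sqrt5)$ and $\Q(\cos(2\pi/7))$. Over suitable totally real fields, we obtain infinite modular families in every dimension $\ell-1$ with $\ell\geq5$ prime. The proof rests on a congruence between a curve of genus $\ell-1$ and a curve of genus $2$.
\end{abstract}

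\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Paramodularity}

A classical newform of weight $2$ corresponds to an elliptic curve when its eigenvalues are rational, and to an abelian variety of higher dimension otherwise. Siegel paramodular forms of weight $2$ are expected to behave in the same way, with all dimensions doubled.

An abelian variety $B$ over $\Q$ is \defi{of paramodular type} if $\End(B)$ is the ring of integers $\oo$ of a totally real field $k$ of degree $d$ and $\dim B=2d$. We call $B$ \defi{typical} if moreover $\End(B_{\Q^\al})=\oo$. We use the same terms over other number fields. One direction of the conjecture of Brumer--Kramer \cite[Conjecture 1.4]{BK} reads as follows.

\begin{conj}[Brumer--Kramer]\label{conj:BK}
Let $B$ be an abelian variety over $\Q$ of paramodular type. Then $\cond(B)=N^d$ for an integer $N$, and there is a nonlift newform $f\in S_2(K(N))$ with eigenvalue field $k$ such that
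\begin{equation}\label{eqn:L}
L(B,s)=\prod_{\sigma\colon k\hookrightarrow\C}L(f^\sigma,s,\spin).
\end{equation}
\end{conj}

For $d=1$ this is the paramodular conjecture for abelian surfaces. Its first typical cases, of conductors $277$, $353$, and $587$, are due to Brumer--Pacetti--Poor--Tornar\'{\i}a--Voight--Yuen \cite{BPPTVY}. Boxer--Calegari--Gee--Pilloni then proved potential modularity for all abelian surfaces over totally real fields, along with modularity for infinitely many typical ones \cite{BCGP1}; Calegari--Chidambaram--Ghitza \cite{CCG} gave explicit examples. More recently, Boxer--Calegari--Gee--Pilloni \cite{BCGP2} proved modularity for a positive proportion of abelian surfaces over $\Q$. See Booker--Sutherland \cite{BS} for the situation in small conductor.

Less is known when $d>1$. A recent preprint \cite{Four} establishes potential automorphy for certain abelian fourfolds with extra endomorphisms. We know of no typical variety with $d>1$ for which Conjecture \ref{conj:BK} has been proved in the literature.

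\subsection{Main results}

Let $\ell=2d+1\geq5$ be prime, and let
\[
k=\Q(\zeta_\ell+\zeta_\ell^{-1}),\qquad \oo=\Z[\zeta_\ell+\zeta_\ell^{-1}].
\]
Let $E$ be an elliptic curve with a rational point $P$ of order $\ell$. The isogeny $E\to E'=E/\langle P\rangle$ acts on $x$-coordinates by a rational function $u$ of degree $\ell$. For a general quadratic polynomial $q$, the hyperelliptic curve
\begin{equation}\label{eqn:X}
X_q\colon z^2=q(u(x))
\end{equation}
has genus $\ell-1$. Over $\Q$ we take the $x$-coordinate of $E'$ from a minimal Weierstrass equation.

\begin{thm}\label{thm:Q}
Let $\ell\in\{5,7\}$, and let $E$ be an elliptic curve over $\Q$ with a rational point of order $\ell$. Suppose that $E$ has good reduction at $3$ and $\ell$, that $\#E(\F_\ell)=\ell$, and that $E[3]$ is unramified at $2$.

Then for a positive proportion of the quadratic polynomials $q\in\Z[x]$, ordered by height, $\Jac X_q$ is a typical abelian variety of paramodular type, of dimension $\ell-1$ and with endomorphism ring $\oo$, for which Conjecture \textup{\ref{conj:BK}} holds. These Jacobians lie in infinitely many isogeny classes over $\Q^\al$.
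\end{thm}

\begin{example}\label{exm:E}
For $\ell=5$ the hypotheses hold for $E\colon y^2+y=x^3-x^2$, of conductor $11$. V\'elu's formulas give the curves of genus $4$
\[
z^2=q\Bigl(x+\frac1{x^2}+\frac2{x-1}+\frac1{(x-1)^2}\Bigr).
\]
For $\ell=7$, consider the Tate normal form $y^2+(1-c)xy-by=x^3-bx^2$ with $b=n^3-n^2$ and $c=n^2-n$, of discriminant $n^7(n-1)^7(n^3-8n^2+5n+1)$. For $n=-40$ it has good reduction at $3$ and $7$ and reduction of type $\mathrm{I}_{21}$ at $2$, so the hypotheses hold again.
\end{example}

If the ground field is allowed to depend on $\ell$, the dimension can be arbitrarily large. Modularity over a totally real field is defined in section \ref{sec:modular}.

\begin{thm}\label{thm:F}
For every prime $\ell\geq5$, there is a totally real field $F$ with the following property. There are infinitely many curves \eqref{eqn:X} over $F$ whose Jacobians are typical of paramodular type and dimension $\ell-1$, pairwise nonisogenous over $F^\al$, and modular over $F$. In particular, their $L$-functions are entire and satisfy the expected functional equation.
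\end{thm}

A single field $F$ serves for the whole family, which potential modularity alone would not provide. These theorems fall short of the full conjecture: they concern special families, and they do not address the construction of an abelian variety from a newform. Like the results of \cite{BPPTVY,BCGP1,BCGP2}, they rely on Arthur's classification for $\GSp_4$ \cite{GT}; the introduction to \cite{BCGP2} describes this dependence.

\subsection{The method of dihedral congruences}

The Faltings--Serre method requires the form $f$ in advance, and it treats one variety at a time. The lifting theorem of \cite{BCGP1} allows arbitrary coefficients, but it requires a residual representation already known to be modular. In \cite{BCGP2} residual modularity is obtained for representations over $\F_2$ and $\F_3$, and neither is a residue field of $\oo$.

We work instead at the prime $\lambda$ of $\oo$ above $\ell$. Write $E'\colon y^2=h(x)$, and consider the curve of genus $2$
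\begin{equation}\label{eqn:C}
C_q\colon y^2=h(x)q(x).
\end{equation}
We show that the mod $\lambda$ representation of $X_q$ is the mod $\ell$ representation of $C_q$. Under explicit hypotheses, modularity therefore passes from $C_q$ to $X_q$ (Theorem \ref{thm:transfer}).

The curves \eqref{eqn:X} are a variant of the curves $z^2=u(x)-a$ of Mestre \cite{Mestre}, whose Jacobians are of $\GL_2$-type; see also Tautz--Top--Verberkmoes \cite{TTV} and Ellenberg \cite{Ell}. The idea of propagating modularity through congruences between cyclic covers goes back to Darmon \cite{Darmon}. It was recently used in rank $2$ for elliptic curves over imaginary quadratic fields \cite{OAI}. From that work we borrow two devices: freeness of cohomology over a group ring, and degeneration to compact type as a way to control torsion locally.

\subsection{Contributions and organization}

Our contribution is to carry this circle of ideas over to symplectic representations of rank $4$. The main constraint is that the lifting theorem needs $\ell$ to split completely in the ground field. Branched cyclic covers of degree $\ell$ usually acquire their real multiplication only over $k$, where $\ell$ ramifies. Our covers are unramified, which lets us define the real multiplication over the ground field and also control the reduction at $\ell$.

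In section \ref{sec:covers}, we prove the congruence and a criterion for being typical. Section \ref{sec:auto} collects the automorphic input. We prove the transfer theorem in section \ref{sec:transfer}, and we apply it in section \ref{sec:verify} to deduce the main results.

\section{Dihedral covers and real multiplication}\label{sec:covers}

In this section $F$ is any number field, with absolute Galois group $\Gal_F$ and $\ell$-adic cyclotomic character $\eps$. \'Etale cohomology is always taken over $F^\al$.

\subsection{The curves}

Let $\phi\colon E\to E'=E/\langle P\rangle$ be as above, with $P\in E(F)$ and $h$ a monic cubic. Let $q\in F[x]$ be a separable quadratic polynomial coprime to $h$. We abbreviate
\[
X=X_q,\qquad C=C_q,\qquad J=\Jac X,\qquad A=\Jac C.
\]
The map $x\circ\phi\colon E\to\mathbb{P}^1$ is the Galois closure of $u$. Its group is dihedral of order $2\ell$, and it is branched only over $\infty$ and the roots of $h$. The denominator of $u$ is $\Psi^2$ with $\deg\Psi=d$. Thus $Q=\Psi^4q(u)$ is a separable polynomial of degree $2\ell$, and $X$ is the curve $z^2=Q(x)$.

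Let $D'\to E'$ be the double cover $z^2=q(x)$, and let $D=D'\times_{E'}E$. The curve $D$ is geometrically connected because $\ell$ is odd. It has three automorphisms over $F$ that we will use. Let $\tau$ and $w$ fix $z$ and act on $E$ by translation by $P$ and by $-1$, respectively. Let $j$ act trivially on $E$ and send $z$ to $-z$. Then $j$ commutes with $\tau$ and $w$, and $w\tau w=\tau^{-1}$. The map $D\to D'$ is \'etale with group $\langle\tau\rangle$, and
\[
D/\langle w\rangle=X,\qquad D'/\langle jw\rangle=C.
\]
The quotient $D'/\langle w\rangle=D/\langle\tau,w\rangle$ is the conic $z^2=q(x)$.

\begin{lem}
The element $\theta=\tau+\tau^{-1}$ defines an embedding $\oo\hookrightarrow\End(J)$. The action of $\Gal_F$ on $\HH^1(X,\Z_\ell)$ gives a representation
\[
\rho\colon\Gal_F\to\GSp_4(\oo_\lambda)
\]
with similitude character $\eps^{-1}$.
\end{lem}

\begin{proof}
Since $w$ has fixed points, pullback identifies $J$ with $(1+w)\Jac D$. This subvariety is stable under $\theta$, which commutes with $w$. The sum of the elements of $\langle\tau,w\rangle$ kills $\Jac D$, because the quotient has genus $0$. Hence $\sum_{i=-d}^d\tau^i$ kills $J$. This sum is the minimal polynomial of $\zeta_\ell+\zeta_\ell^{-1}$ evaluated at $\theta$, so $\oo$ acts on $J$.

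The module $\HH^1(X,\Z_\ell)$ is torsion-free over the discrete valuation ring $\oo\otimes\Z_\ell=\oo_\lambda$, so it is free of rank $4$. As $\tau$ preserves the cup product on $D$, the operator $\theta$ is self-adjoint for the cup product on $X$. Let $c$ generate the inverse different of $\oo_\lambda$. The cup product on $X$ is then $\Tr_{k_\lambda|\Q_\ell}(c\langle\,,\rangle)$ for a unique $\oo_\lambda$-bilinear form $\langle\,,\rangle$ with values in $\oo_\lambda(-1)$. This form is perfect, alternating, and Galois equivariant.
\end{proof}

\subsection{The congruence}

Write $\rhobar\colon\Gal_F\to\GSp_4(\F_\ell)$ for the reduction of $\rho$ modulo $\lambda$.

\begin{prop}\label{prop:cong}
We have $\rhobar\simeq\HH^1(C,\F_\ell)$.
\end{prop}

\begin{proof}
Let $M=\HH^1(D,\F_\ell)^{j=-1}$. The involution $j$ acts trivially on $\HH^0$ and $\HH^2$ of both $D$ and $D'$. So the part of the Hochschild--Serre spectral sequence for $D\to D'$ on which $j=-1$ has a single row, and it gives
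\[
M^{\tau=1}=\HH^1(D',\F_\ell)^{j=-1},\qquad
\HH^1(\langle\tau\rangle,M)=\HH^2(D',\F_\ell)^{j=-1}=0.
\]
Since $D'/\langle w\rangle$ is a conic, $w=-1$ on $\HH^1(D',\F_\ell)$. The first group is therefore the space of $jw$-invariants, which is $\HH^1(C,\F_\ell)$. The vanishing of the second group shows that $M$ is free over
\[
\F_\ell[\langle\tau\rangle]=\F_\ell[\delta]/(\delta^\ell),\qquad\delta=\tau-\tau^{-1}.
\]

Consequently, for $0\leq i<\ell$, the map $\delta^{\ell-1-i}$ is a Galois equivariant isomorphism from $M_i=\delta^iM/\delta^{i+1}M$ onto $M^{\tau=1}=\HH^1(C,\F_\ell)$. As $w\delta=-\delta w$, the involution $w$ acts on $M_i$ by $(-1)^{i+1}$.

Now $\HH^1(D,\F_\ell)^{j=1}=\HH^1(E,\F_\ell)$ has no $w$-invariants, so $\HH^1(X,\F_\ell)=M^{w=1}$. This space is filtered with graded pieces $M_1,M_3,\dots,M_{\ell-2}$, and $\delta^2$ maps each piece isomorphically to the next. The cokernel of $\delta^2$ is thus $M_1\simeq\HH^1(C,\F_\ell)$. Finally, $\delta^2=(\theta-2)(\theta+2)$ generates $\lambda\oo_\lambda$.
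\end{proof}

\subsection{Endomorphisms}

Two kinds of residual image will occur.

\begin{defn}\label{defn:large}
We say that $\rhobar$ is \defi{large} in either of the following cases.
\begin{enumerate}[(a)]
\item The image of $\rhobar$ is $\GSp_4(\F_\ell)$. In this case we put $F'=F$.
\item We have $\ell\geq11$, and $\rhobar$ is induced from a representation $\overline r\colon\Gal_{F'}\to\GL_2(\F_\ell)$ of determinant $\overline\eps^{-1}$, where $F'\supseteq F$ is quadratic and unramified above $\ell$. Moreover, $\overline r$ and its conjugate together map $\Gal_{F'(\zeta_\ell)}$ onto $\SL_2(\F_\ell)^2$.
\end{enumerate}
\end{defn}

A large $\rhobar$ is absolutely irreducible with nonsolvable image. This does not suffice to determine the endomorphisms of $J$, since all conjugates of $\rho$ have the same reduction. We separate the conjugates using the $2$-torsion.

\begin{prop}\label{prop:typical}
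Suppose that $\rhobar$ is large, and that every element of $\Gal(F'\,|\,F)$ lifts to an element of $\Gal_F$ acting on the $2\ell$ roots of $Q$ as a single $\ell$-cycle. Then the following statements hold.
\begin{enumerate}[\rm(a)]
\item The representations $V_\sigma=\rho\otimes_\sigma\Q_\ell^\al$, for $\sigma\colon k_\lambda\hookrightarrow\Q_\ell^\al$, are irreducible and pairwise nonisomorphic on every open subgroup of $\Gal_F$.
\item We have $\End(J_{F^\al})=\oo$.
\item If two Jacobians satisfying these hypotheses are isogenous over $F^\al$, then the projectivizations of their residual representations have the same kernel.
\end{enumerate}
\end{prop}

\begin{proof}
For a good prime $v\nmid2\ell$, let $P_v(T)\in\Z[T]$ be the Frobenius polynomial of $J$. It is the norm from $k_\lambda$ of the characteristic polynomial of $\rho(\Frob_v)$, with $\Frob_v$ geometric. The module $J[2]$ consists of the even sets of roots of $Q$ modulo complements. So if $\Frob_v$ is an $\ell$-cycle, then
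\begin{equation}\label{eqn:mod2}
P_v(T)\equiv(T-1)^{\ell-1}(1+T+\dots+T^{\ell-1})\pmod2.
\end{equation}
This polynomial has simple roots, and so is not a proper power. By the Chebotarev density theorem, \eqref{eqn:mod2} occurs for each value of $\Frob_v$ in $\Gal(F'\,|\,F)$.

We claim that if $V_\sigma\simeq V_{\sigma'}\otimes\psi$ for a character $\psi$, then $\sigma=\sigma'$ and $\psi=1$. Taking determinants gives $\psi^4=1$, so $\psi$ and its reduction $\overline\psi$ have the same kernel. We have $\rhobar\simeq\rhobar\otimes\overline\psi$. Hence $\overline\psi$ factors through the image of $\rhobar$ and is trivial on its perfect subgroup $\Sp_4(\F_\ell)$ or $\SL_2(\F_\ell)^2$. An intertwining operator commutes with this subgroup, so it is scalar on each irreducible summand of $\rhobar|_{\Gal_{F'}}$. Therefore $\psi$ is trivial on $\Gal_{F'}$.

If $\sigma\neq\sigma'$, then the characteristic polynomials of $\rho$ on $\Gal_{F'}$ have coefficients in a proper subfield of $k_\lambda$. So $P_v$ is a proper power for every $v$ split in $F'$, contradicting \eqref{eqn:mod2}. If $\sigma=\sigma'$ and $\psi\neq1$, then $P_v$ is a polynomial in $T^2$ for every $v$ inert in $F'$. It is then a square modulo $2$, again a contradiction. This proves the claim.

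Let $L\supseteq F$ be finite and Galois. The representation $V_\sigma$ is irreducible. It is not induced from a subgroup of index $2$, by the claim, nor from one of index $4$, since its image is not solvable. By Clifford theory, $V_\sigma|_{\Gal_L}\simeq W^m$ with $W$ irreducible. If $m=4$, then $W$ is a Hodge--Tate character with square $\eps^{-1}$, which is impossible. If $m=2$, then by the Skolem--Noether theorem $\Gal_F$ acts through the tensor product $\GL_2\otimes\GL_2$, and so preserves a nondegenerate symmetric form up to a character. By the claim this character is $\eps^{-1}$. Schur's lemma then makes the symmetric form proportional to the alternating one, which is absurd. Thus $m=1$.

The space $\Hom_{\Gal_L}(V_\sigma,V_{\sigma'})$ now has dimension at most $1$. If it is nonzero, then $\Gal_F$ acts on it by a character, and the claim gives $\sigma=\sigma'$. This proves (a).

By (a), the ring $\End(J_L)$ has rank at most $d$. It contains the maximal order $\oo$, so (b) follows. For (c), an isogeny identifies a constituent $V_\sigma$ of one Jacobian with a constituent of the other on an open normal subgroup. As above, the two then differ by a character.
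\end{proof}

\section{Abelian varieties, paramodular forms, and Galois representations}\label{sec:auto}

From now on $F$ is totally real. We use the normalizations of \cite{BCGP1}, and we fix isomorphisms $\Q_p^\al\simeq\C$.

\subsection{Modular representations}\label{sec:modular}

An irreducible representation $\Gal_F\to\GSp_4(\Q_p^\al)$ is \defi{modular} if it is the representation $\rho_{\pi,p}$ attached to a cuspidal automorphic representation $\pi$ of $\GSp_4(\A_F)$ of parallel weight $2$ and central character $|\cdot|^2$. Such a $\pi$ is of general type: it transfers to a cuspidal representation of $\GL_4(\A_F)$. By Arthur's multiplicity formula, its components at finitely many places may be changed freely within their $L$-packets \cite{GT}, \cite[\S2.9]{BCGP1}.

Let $B$ be an abelian variety over $F$ of dimension $2[k:\Q]$ with $k\subseteq\End(B)\otimes\Q$. In this section we also allow $k=\Q$. Then
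\[
\HH^1(B,\Q_p^\al)=\bigoplus_{\sigma\colon k\hookrightarrow\C}V_{\sigma,p}.
\]
For fixed $\sigma$, the $V_{\sigma,p}$ are semisimple and their Frobenius polynomials at good primes are independent of $p$ \cite[Chapter II]{Ribet}. They are pure at every finite place, being direct summands of the cohomology of an abelian variety \cite[\S2.8]{BCGP1}. We say $B$ is \defi{modular} if every $V_{\sigma,\ell}$ is irreducible and modular, say $V_{\sigma,\ell}\simeq\rho_{\pi_\sigma,\ell}$.

\begin{lem}\label{lem:local}
Suppose $B$ is modular. For every finite place $v$ and every prime $p$ with $v\nmid p$, the normalized $L$-parameter of $\pi_{\sigma,v}$ is the Frobenius semisimple Weil--Deligne representation of $V_{\sigma,p}$ at $v$. In particular, $L(B,s)$ is a product of cuspidal $L$-functions for $\GL_4$, so it is entire and satisfies the expected functional equation.
\end{lem}

\begin{proof}
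Comparing Frobenius polynomials gives $V_{\sigma,p}\simeq\rho_{\pi_\sigma,p}$. The two parameters agree after semisimplification \cite[\S2.7]{BCGP1}, so the corresponding representations of $\GL_4(F_v)$ have the same supercuspidal support. One is generic because the transfer of $\pi_\sigma$ is cuspidal. The other is essentially tempered by purity, hence also generic. There is only one generic irreducible representation with given supercuspidal support.
\end{proof}

\subsection{Paramodular forms}

Over $\Q$, modularity yields newforms of the predicted level.

\begin{prop}\label{prop:newform}
Suppose that $F=\Q$, that $B$ is modular, and that the $V_{\sigma,\ell}$ are pairwise nonisomorphic. Then the conclusion of Conjecture \textup{\ref{conj:BK}} holds for $B$.
\end{prop}

\begin{proof}
Twist $\pi_\sigma$ to be unitary, with trivial central character. Choose the member of its packet that is holomorphic at infinity and generic at all finite places. Each finite component has a paramodular newvector, whose level is the conductor of its $L$-parameter \cite[\S7.5]{RS}, \cite{GanT}. We obtain a newform $f^\sigma\in S_2(K(N_\sigma))$, which is a nonlift because $\pi_\sigma$ is of general type \cite{Schmidt}. By Lemma \ref{lem:local}, equation \eqref{eqn:L} holds and $\cond(B)=\prod_\sigma N_\sigma$.

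Given a prime $v$, choose $p\neq v$ inert in the cyclic field $k$. The $V_{\sigma,p}$ are then conjugate over $\Q_p$, so they have the same conductor at $v$. Thus $N_\sigma$ is independent of $\sigma$.

The good Hecke polynomials of $f^\sigma$ are the images under $\sigma$ of the $k$-linear Euler factors of $B$. So the $f^\sigma$ are Galois conjugate. The coefficients of these factors generate $k$, because the $V_{\sigma,\ell}$ are pairwise nonisomorphic.
\end{proof}

\subsection{Modularity lifting}

A representation $\Gal_{\Q_\ell}\to\GSp_4(\Z_\ell^\al)$ with similitude character $\eps^{-1}$ is \defi{distinguished ordinary} if it has an unramified, saturated, Lagrangian subrepresentation on which the two Frobenius eigenvalues have distinct reductions. This is called \emph{$\ell$-distinguished weight $2$ ordinary} in \cite[\S7.3]{BCGP1}. We use the following two theorems of Boxer--Calegari--Gee--Pilloni.

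\begin{thm}[{\cite[Theorem 8.4.1]{BCGP1}}]\label{thm:lift}
Let $\ell\geq3$ split completely in $F$. Let $\varrho\colon\Gal_F\to\GSp_4(\Z_\ell^\al)$ be continuous and unramified almost everywhere, with similitude character $\eps^{-1}$. Suppose that:
\begin{enumerate}[\rm(i)]
\item $\overline\varrho$ is vast and tidy;
\item $\varrho$ is distinguished ordinary at every $v\mid\ell$;
\item $\overline\varrho\simeq\rhobar_{\pi,\ell}$ for some $\pi$ of parallel weight $2$ and central character $|\cdot|^2$ that is ordinary at every $v\mid\ell$; and
\item $\varrho$ and $\rho_{\pi,\ell}$ are pure at every finite place.
\end{enumerate}
Then $\varrho$ is modular.
\end{thm}

Condition (i) concerns the residual image. We only need that it holds in both cases of Definition \ref{defn:large} \cite[Lemmas 7.5.15 and 7.5.22]{BCGP1}.

\begin{thm}[{\cite[Theorem A]{BCGP2}}]\label{thm:seed}
Let $A$ be a principally polarized abelian surface over $\Q$. Suppose that:
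\begin{enumerate}[\rm(i)]
\item its mod $3$ representation has image $\GSp_4(\F_3)$;
\item this representation is unramified at $2$, and the characteristic polynomial of $\Frob_2$ is not $(T^2\pm T+2)^2$; and
\item $A$ has good ordinary reduction at $3$, and its Frobenius polynomial at $3$ has no repeated root.
\end{enumerate}
Then $A$ is modular.
\end{thm}

\section{From genus \texorpdfstring{$2$}{2} to genus \texorpdfstring{$\ell-1$}{l-1}}\label{sec:transfer}

We return to the curves of section \ref{sec:covers}, and we suppose that $\ell$ splits completely in $F$.

\subsection{Reduction above \texorpdfstring{$\ell$}{l}}

Let $v\mid\ell$, so that $F_v=\Q_\ell$. Write $L_v(A,T)\in\Z[T]$ for the Euler factor of $A$ at $v$.

\begin{defn}
The pair $(E,q)$ is \defi{admissible} at $v$ if the following conditions hold.
\begin{enumerate}[(i)]
\item The polynomials $h$ and $q$ are integral at $v$, with coprime reductions. The reduction of $hq$ has degree $5$ and at least four distinct roots.
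\item If $h$ has a double root modulo $v$, then over $F_v$ the isogeny $\phi$ is the natural map of Tate curves $\Gm/t^{\ell\Z}\to\Gm/t^{\Z}$ for some $t\in\ell\Z_\ell$.
\item The reduction of $L_v(A,T)$ modulo $\ell$ is separable of degree $2$.
\end{enumerate}
\end{defn}

By (i), the reduction of $C$ is smooth or has a single node. Condition (iii) then says that $A$ is ordinary at $v$, and that its two unit Frobenius eigenvalues $\alpha,\beta$ have distinct reductions.

\begin{lem}\label{lem:ordinary}
If $(E,q)$ is admissible at $v$, then $\rho$ is distinguished ordinary at $v$.
\end{lem}

\begin{proof}
We first show that $J$ is semistable. Let $\mathcal E'$ be the projective cubic $y^2=h(x)$ over $\Z_\ell$. The isogeny $\phi$ extends to a finite \'etale cover $\mathcal E\to\mathcal E'$. Indeed, in the case of good reduction, $P$ has nonzero reduction because the formal group of $E$ has no torsion over $\Z_\ell$. In the other case, we take for $\mathcal E$ the Tate curve whose special fiber is an $\ell$-gon \cite[Chapter VII]{DR}.

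The equation $z^2=q(x)$ defines a double cover $\mathcal D'\to\mathcal E'$. By (i), its branch divisor meets the special fiber only at smooth points, with multiplicity at most $2$. So $\mathcal D'$ is a nodal curve over $\Z_\ell$, and so is its \'etale cover $\mathcal D'\times_{\mathcal E'}\mathcal E$. Hence $\Jac D$ is semistable \cite[\S9.4]{BLR}, and so is its isogeny factor $J$.

The Tate module $T_\ell J$ therefore has a filtration with three graded pieces \cite[Expos\'e IX]{SGA7}. Inertia acts by $\eps$ on the bottom piece and trivially on the top piece. The middle piece is the Tate module of an abelian scheme $\mathcal B$ over $\Z_\ell$.

Since $A$ is ordinary, Proposition \ref{prop:cong} shows that the composition factors of $J[\ell]$ under inertia are $1$ and $\overline\eps$. So over the maximal unramified extension, $\mathcal B[\ell]$ is filtered by finite flat group schemes with generic fiber $\Z/\ell\Z$ or $\mu_\ell$. The ramification index is $1<\ell-1$, so these are \'etale or multiplicative by Raynaud \cite[\S3.3]{Ray}. Thus $\mathcal B$ is ordinary.

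It follows that the inertia invariants of $\HH^1(X,\Z_\ell)$ form a saturated $\oo_\lambda$-submodule of rank $2$, and that inertia acts on the quotient by $\eps^{-1}$. This submodule is Lagrangian because $\eps$ is ramified. By Proposition \ref{prop:cong} again, its Frobenius eigenvalues are congruent to $\alpha$ and $\beta$.
\end{proof}

\subsection{The transfer theorem}

\begin{thm}\label{thm:transfer}
Let $F$ be a totally real field in which $\ell$ splits completely. Suppose that $(E,q)$ is admissible at every $v\mid\ell$ and that $\HH^1(C_q,\F_\ell)$ is large. If $\Jac C_q$ is modular, then so is $\Jac X_q$.
\end{thm}

\begin{proof}
Let $\pi$ correspond to $A=\Jac C_q$, chosen to be generic at every $v\mid\ell$. We apply Theorem \ref{thm:lift} to each $V_\sigma$. By Proposition \ref{prop:cong}, the reduction of $V_\sigma$ is isomorphic to $\rhobar_{\pi,\ell}$. They are conjugate in $\GSp_4$, since they are absolutely irreducible with the same similitude character. Conditions (i) and (iv) hold by section \ref{sec:auto}, and (ii) is Lemma \ref{lem:ordinary}.

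It remains to see that $\pi_v$ is ordinary for $v\mid\ell$. By Lemma \ref{lem:local}, its parameter has Frobenius eigenvalues $(\alpha,\beta,\ell/\beta,\ell/\alpha)$. We need the character attached to this ordering to occur in the Jacquet module of $\pi_v$ \cite[\S2.4]{BCGP1}. If $A$ has good reduction, then $\pi_v$ is an irreducible unramified principal series and every ordering occurs. Otherwise $A$ has toric rank $1$, and $\pi_v$ is of type IIa. Label the eigenvalues so that $\alpha=\pm1$ comes from the toric part. Then both orderings beginning with $\alpha$ occur \cite[Table A.3]{RS}.
\end{proof}

\section{Verifying paramodularity}\label{sec:verify}

\subsection{Specialization}\label{sec:hilbert}

We use Hilbert irreducibility in the following form \cite[Chapter 3]{Serre}. Consider a finite \'etale cover of a dense open subset of affine space over $F$, and fix a finite extension $L\supseteq F$. For all $F$-points outside a thin set, the image of $\Gal_L$ acting on the fiber contains the geometric monodromy group. A thin subset of $\Q^n$ has density zero in $\Z^n$. The complement of a thin subset of $F$ is dense in any finite product of completions of $F$.

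In both families below, the geometric monodromy group modulo $\lambda$ is not scalar. So the parameters for which the projectivization of $\rhobar$ has a given kernel form a thin set. By Proposition \ref{prop:typical}(c), any set of parameters that is not thin, and on which the hypotheses of that proposition hold, gives infinitely many isogeny classes over $F^\al$.

\subsection{The cases \texorpdfstring{$\ell=5$ and $\ell=7$}{l=5 and l=7}}

\begin{proof}[Proof of Theorem \textup{\ref{thm:Q}}]
The cubic $h$ has coefficients in $\Z[1/2]$ and is separable modulo $3$ and $\ell$. We impose a nonempty open condition on $q\in\Z_p[x]$ for each of $p=2,3,\ell$.

\emph{The prime $2$.} Let $E''$ be the Tate curve over $\Q_2$ with parameter $8$. Then $E''[3]$ is unramified, and Frobenius has eigenvalue $1$ on it. Since $E''$ has a rational point of order $2$, it has an equation $y^2=x(x^2+e_1x+e_0)$. Put
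\[
q_\eta(x)=1+e_1\eta^2x+e_0\eta^4x^2.
\]
Over $\Q_2[[\eta]]$, the equation $y^2=h(x)q_\eta(x)$ reduces to that of $E'$. In the coordinates $x_1=1/(\eta^2x)$ and $y_1=\eta^3x_1^3y$, it reduces to that of $E''$. A regular model dominating these two models has $E'$ and $E''$ as components of multiplicity one. So the Jacobian has good reduction at $\eta=0$, with fiber $E'\times E''$ \cite[\S\S9.2, 9.5]{BLR}.

The $3$-torsion is thus finite \'etale over a Zariski neighborhood of $\eta=0$. By Krasner's lemma, for small nonzero $\eta\in\Q_2$ we have
\[
A[3]\simeq E'[3]\times E''[3]\simeq E[3]\times E''[3]
\]
as $\Gal_{\Q_2}$-modules. Fix such an $\eta$ with $q_\eta\in\Z_2[x]$. The isomorphism persists for all $q$ near $q_\eta$. For these $q$, condition (ii) of Theorem \ref{thm:seed} holds, because $1$ is not a root of $T^2\pm T+2$ modulo $3$.

\emph{The prime $3$.} The number $\#E'(\F_3)=\#E(\F_3)$ is divisible by $\ell$ and at most $7$, so it equals $\ell$. Thus the values of $h$ on $\F_3$ are $1,1,1$ if $\ell=7$, and $1,1,-1$ in some order if $\ell=5$. After translating $x$, the reduction of $h$ is as in the following table, and we choose $q$ as shown.
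\[
\begin{array}{c|c|c|c}
\ell & h \bmod 3 & q\bmod 3 & hq\bmod 3\\ \hline
\rule{0pt}{2.6ex}5 & x^3-x^2+1 & x^2+x & x^5-x^3+x^2+x\\
7 & x^3-x+1 & x^2-1 & x^5+x^3+x^2+x-1
\end{array}
\]
In both cases $C$ has good reduction. Writing $hq=\sum c_ix^i$, its Cartier--Manin matrix is
\[
\begin{pmatrix}c_2&c_1\\c_5&c_4\end{pmatrix}=\begin{pmatrix}1&1\\1&0\end{pmatrix}.
\]
The characteristic polynomial $T^2-T-1$ is irreducible over $\F_3$. So $A$ is ordinary, its unit roots $\alpha,\beta$ are distinct, and therefore $\alpha,\beta,3/\alpha,3/\beta$ are distinct. This is condition (iii) of Theorem \ref{thm:seed}.

\emph{The prime $\ell$.} Since $\#E'(\F_\ell)=\ell$, there is $a\in\F_\ell$ such that $h(a)$ is not a square. Require $q\equiv(x-a)^2\pmod\ell$. The reduction of $C$ then has one nonsplit node and normalization $E'$, so
\[
L_\ell(A,T)=(1+T)(1-T+\ell T^2)\equiv1-T^2\pmod\ell.
\]
Hence $(E,q)$ is admissible at $\ell$.

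\emph{Monodromy.} Over $\C$, move one root of $q$ around each of the other four roots of $hq$. The resulting braids are the squares of four half-twists that generate the braid group on five strands. The half-twists act on $\HH^1(C,\Z)$ by transvections, and they generate a group containing the principal congruence subgroup of level $2$ \cite{ACampo}. Modulo an odd prime $p$, a transvection is a power of its square. So the geometric monodromy group modulo $p$ is $\Sp_4(\F_p)$.

As the two roots of $q$ vary independently, the geometric Galois group of $Q$ contains a product of two dihedral groups, each acting on $\ell$ of the roots. In particular, it contains an $\ell$-cycle.

Thus for $q$ outside a thin set, the mod $3$ and mod $\ell$ representations of $A$ are surjective, and the Galois group of $Q$ contains an $\ell$-cycle. A positive proportion of all $q$ satisfy these conditions together with the three local ones. For such $q$, the surface $A$ is modular by Theorem \ref{thm:seed}, so $J$ is modular by Theorem \ref{thm:transfer}. Proposition \ref{prop:typical} shows that $J$ is typical, and Proposition \ref{prop:newform} supplies the newform. The assertion about isogeny classes follows from section \ref{sec:hilbert}.
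\end{proof}

\subsection{The case \texorpdfstring{$\ell\geq11$}{l>=11}}

By Mazur's theorem we must now leave $\Q$, and Theorem \ref{thm:seed} no longer applies. We restrict instead to a one-parameter family of $q$ for which $A$ is isogenous to the Weil restriction of an elliptic curve. The Jacobian $J$ nevertheless remains typical.

\begin{proof}[Proof of Theorem \textup{\ref{thm:F}}]
For $\ell=5,7$ we take $F=\Q$ and use Example \ref{exm:E}. Suppose $\ell\geq11$.

\emph{The field.} The curve $Y_1(2\ell)$ is smooth and geometrically connected over $\Q$, and it has real points. Its $\Q_\ell$-points of the form $(\Gm/t^{\ell\Z},-t)$, with $0\neq t\in\ell\Z_\ell$, contain a nonempty open set. By Moret-Bailly \cite[Th\'eor\`eme 1.3]{MB}, there is a totally real field $F$ in which $\ell$ splits completely, and a point of $Y_1(2\ell)(F)$ that has this form at every $v\mid\ell$. We fix $F$ and the resulting curve $E$, with its points of orders $\ell$ and $2$.

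Choose an equation for $E'$ that is minimal above $\ell$ and has the image of the point of order $2$ at $(0,0)$:
\[
h(x)=xg(x),\qquad g(x)=x^2+c_1x+c_0.
\]
At $v\mid\ell$ this point is $-1\in\Gm/t^\Z$, which has smooth reduction. Hence $g\equiv(x-e)^2\pmod v$ for some $e\in\F_\ell^\times$ depending on $v$. In particular $c_0c_1\neq0$.

\emph{The family.} For a parameter $b$, put
\[
a=-c_1-c_0/b,\qquad q(x)=(x-a)(x-b),\qquad r^2=g(b).
\]
With $\xi=x-b$, $s=2b+c_1$, and $s'=b+r^2/b$, the curve $C$ becomes
\[
y^2=\xi(\xi^2+s\xi+r^2)(\xi^2+s'\xi+r^2).
\]
The functions $x_1=\xi+r^2/\xi$ and $y_1=y(\xi\pm r)/\xi^2$ define maps of degree $2$ from $C$ to
\[
E_\pm\colon y_1^2=(x_1+s)(x_1+s')(x_1\pm2r).
\]
The two covering involutions differ by the hyperelliptic involution. So $\HH^1(C,\Z_\ell)$ is the direct sum of the $\HH^1(E_\pm,\Z_\ell)$. If $b\in F$ and $F'=F(r)$ is quadratic, it is induced from $\HH^1(E_+,\Z_\ell)$.

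\emph{Monodromy.} We have
\[
s'-s=c_0/b,\qquad s'\mp2r=(b\mp r)^2/b,\qquad s^2-4r^2=c_1^2-4c_0\neq0.
\]
Hence $E_\pm$ is a quadratic twist of the Legendre curve with parameter $(b\mp r)^2/c_0$, which is a function of degree $2$ on the conic $r^2=g(b)$. Let $p\geq5$ be prime. The Legendre family has geometric monodromy $\SL_2(\F_p)$ modulo $p$. This group is perfect, so the same holds for $E_\pm$ over the conic.

At the point $r=b=-c_0/c_1$, the curve $E_+$ has reduction of type $\mathrm{I}_4$ and $E_-$ has good reduction. So the joint monodromy group contains an element $(\gamma,1)$ with $\gamma\neq1$ unipotent. The conjugates of $\gamma$ generate $\SL_2(\F_p)$, so the joint group is $\SL_2(\F_p)^2$.

Next, let $L_1$ and $L_2$ be the splitting fields of $u(x)=b$ and $u(x)=a$ over $F^\al(b)$. The Galois group of $L_1$ is dihedral of order $2\ell$, and that of $L_2$ is a subgroup of this dihedral group. These fields contain square roots of
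\[
h(b)=bg(b)\qquad\text{and}\qquad h(a)=-c_0(c_1b+c_0)g(b)/b^3,
\]
respectively. The polynomials $b$, $c_1b+c_0$, and $g(b)$ are squarefree and pairwise coprime. So $h(b)$, $h(a)$, and $g(b)$ are independent modulo squares. Each $L_i$ has a unique quadratic subfield, contained in each of its nontrivial Galois subextensions. It follows that $L_1$, $L_2$, and $F^\al(b,r)$ are linearly disjoint. Hence the geometric Galois group contains elements that act on the roots of $Q$ as an $\ell$-cycle and on $r$ by either sign.

\emph{The primes above $\ell$.} Fix $v\mid\ell$ and $\kappa\in\F_\ell\smallsetminus\{0,\pm1\}$, and require $b\equiv e/(1-\kappa)\pmod v$. Then $a\equiv e(1+\kappa)$, and $0,e,a,b$ are distinct modulo $v$. So conditions (i) and (ii) of admissibility hold. Also $g(b)$ is a nonzero square modulo $v$, so $v$ splits in $F'$.

The normalization of the reduction of $C$ is $y^2=x(x-a)(x-b)$. Since $a/b\equiv1-\kappa^2$, it is geometrically isomorphic to the Legendre curve with parameter $\kappa^2$. We claim that it is ordinary for some $\kappa$. If not, the Hasse polynomial $\sum_{i=0}^d\binom di^2T^i$ would vanish at every nonzero square other than $1$. Being monic with constant term $1$, it would equal
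\[
(T+1)(1+T+\dots+T^{d-1}).
\]
Comparing coefficients of $T$ gives $d^2=2$ in $\F_\ell$. As $d=-1/2$, this forces $\ell=7$, a contradiction.

For such a $\kappa$ we have $L_v(A,T)=(1\pm T)(1-nT+\ell T^2)$ with $\ell\nmid n$. The trace $n$ is even, because the elliptic curve has a rational point of order $2$. Since $|n|\leq2\sqrt\ell<\ell-1$, we conclude that $n\not\equiv\pm1\pmod\ell$. Thus $(E,q)$ is admissible at $v$.

\emph{Conclusion.} Choose $b\in F$ satisfying these congruences, with $g(b)$ totally positive, and outside the thin set associated with the covers above for $p=5$ and $p=\ell$. Then $F'$ is a totally real quadratic extension of $F$, the representation $\rhobar$ is large of type (b), and the hypotheses of Proposition \ref{prop:typical} hold. So $J$ is typical.

The image of $\Gal_{F'(\zeta_5)}$ on $E_+[5]$ is $\SL_2(\F_5)$, which is absolutely irreducible. By Freitas--Le Hung--Siksek \cite[Theorem 3]{FLS}, an elliptic curve over a totally real field with this property is modular. The automorphic induction to $\GSp_4$ of the corresponding Hilbert newform shows that $A$ is modular \cite{Roberts}, \cite[\S2.6]{BCGP1}. By Theorem \ref{thm:transfer}, so is $J$, and Lemma \ref{lem:local} gives the analytic properties of $L(J,s)$.

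Finally, the allowed parameters $b$ do not form a thin set. By section \ref{sec:hilbert}, they give infinitely many isogeny classes over $F^\al$.
\end{proof}

\end{document}
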